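\documentclass[acmsmall,screen,nonacm]{acmart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{thm-restate}

\newtheorem{remark}{Remark}[section]

\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\tower}{\mathrm{tower}}
\newcommand{\mono}{\mathcal{L}_{\Box,\Diamond,\wedge,\vee}}
\newcommand{\emptyloop}{{\circlearrowright_{\emptyset}}}
\newcommand{\fullloop}{{\circlearrowright_{\Prop}}}

\begin{document}

\title{Characterising Positive Modal Formulas with Examples: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ten Cate and Koudijs proved that every modal formula built from propositional variables with $\Box$, $\Diamond$, $\wedge$ and $\vee$ is determined, up to equivalence and within this fragment, by a computable finite set of finite positive and negative examples. Their proof goes through a normal form for formulas and a construction of dualities for weak simulations. We give a self-contained proof that needs neither. Cut a model off at depth $n$ and continue it with a loop on which all variables are false, or with one on which all are true. This bounds the truth value of every formula of the fragment from below and from above, and both bounds are exact for formulas of depth less than $n$. The theorem follows in one line. The examples are states of a single finite model that depends only on the variables and the modal depth. The same argument covers uniform and poly-modal formulas.
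\end{abstract}

\maketitle

\section{Introduction}

A pointed Kripke model is a \emph{positive example} for a modal formula if the formula is true in it, and a \emph{negative example} otherwise. A finite list of finite examples, each labelled as positive or negative, is consistent with some formulas and rules out the others. If, within a given language, only $\varphi$ and its equivalents are consistent with the list, then the list is a \emph{finite characterisation} of $\varphi$. Such lists can be used to explain or test a specification. They are also needed for exact learning with membership queries~\cite{Angluin}, since the answers that a successful learner receives must single out its target.

Ten Cate and Koudijs~\cite{CateKoudijs} showed that no formula has a finite characterisation with respect to the full modal language. Their main result is that every formula of $\mono$, the fragment without negation and truth constants, has one with respect to that fragment, and that it can be computed. To prove this, they introduce weak simulations and show that these preserve $\mono$-formulas. They rewrite the given formula into a normal form and build positive examples by recursion on it. A case analysis shows that every model of the formula weakly simulates one of these examples. The negative examples are then obtained by dualising the formula and complementing valuations.

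We give a proof that does not look at the shape of the given formula $\varphi$, but only at its modal depth. The obstacle is that a competing formula $\psi$ may be arbitrarily deep. To deal with this, we assign to each state $s$ of each model a lower and an upper approximation, both taken from one finite model. At $s$, the truth value of \emph{any} formula of the fragment lies between its values at the two approximations, while $\varphi$ has the same value at all three states. Hence a formula that agrees with $\varphi$ on the finite model agrees with it at $s$. The proof consists of one short induction and one chain of inequalities, and it relies on no earlier result.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:statement} states the theorem. The entire proof is in Section~\ref{sec:proof}. Section~\ref{sec:further} bounds the number of examples and recovers, from the same construction, the extensions and the dualities of~\cite{CateKoudijs}.

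\paragraph{Related Work}
The theorem is due to ten Cate and Koudijs~\cite{CateKoudijs}; see also the thesis~\cite{Koudijs}. We know of no other proof than theirs. From their paper we take the two loops, the observation that one falsifies and the other satisfies every $\mono$-formula, and the operation of placing a new root above a set of examples.

Two later arguments are close to ours in spirit. Ten Cate, Fisman, Ohayon and Sestic~\cite{LTL} characterise the formulas of linear temporal logic built from ``next'', $\wedge$, $\vee$, $\top$ and $\bot$ by $\omega$-words. They use monotonicity to make every fitting formula depend on a bounded prefix only, and our proof can be seen as a branching counterpart of this. Ten Cate, Koudijs and Ozaki~\cite{DL} use examples that bound the depth of every fitting concept, in a description logic with number restrictions but without disjunction. A classification of modal fragments by means of Post's lattice is given in~\cite{Fragments}.

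Our other ingredients are also familiar. The states of our finite model are a variant of the usual bounded bisimulation types, which correspond to Fine's normal forms~\cite{Fine}; Moss~\cite{Moss} builds finite models out of such normal forms. Reading a partly known structure once pessimistically and once optimistically is a standard device in three-valued model checking~\cite{BrunsGodefroid} and in temporal logic on truncated paths~\cite{Truncated}. What we add is the observation that these ingredients suffice for the theorem.

\section{Preliminaries (Modal Logic)}\label{sec:prelim}

Throughout, $\Prop$ is a finite set of propositional variables. For background, see~\cite{BRV}.

\begin{definition}[The Fragment $\mono$]
The formulas of $\mono[\Prop]$ are given by
\[\varphi ::= p \mid (\varphi\wedge\varphi)\mid(\varphi\vee\varphi)\mid\Diamond\varphi\mid\Box\varphi \qquad (p\in\Prop).\]
The \emph{modal depth} $d(\varphi)$ is the maximal number of nested modal operators in $\varphi$.
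\end{definition}

Unless stated otherwise, ``formula'' means ``formula of $\mono[\Prop]$''.

\begin{definition}[Models, Semantics]
A \emph{model} $M=(\dom(M),R,v)$ consists of a set of states, a binary relation $R$ on it, and a colouring $v:\dom(M)\to\mathcal{P}(\Prop)$. We write $R[s]$ for the set of successors of $s$. A \emph{pointed model} is a pair $(M,s)$ with $s\in\dom(M)$. The \emph{truth value} $\varphi^M(s)\in\{0,1\}$ is defined by letting $p^M(s)=1$ iff $p\in v(s)$, and
\begin{align*}
(\varphi\wedge\psi)^M(s)&=\min\{\varphi^M(s),\psi^M(s)\}, &
(\Box\varphi)^M(s)&=\min_{t\in R[s]}\varphi^M(t),\\
(\varphi\vee\psi)^M(s)&=\max\{\varphi^M(s),\psi^M(s)\}, &
(\Diamond\varphi)^M(s)&=\max_{t\in R[s]}\varphi^M(t),
\end{align*}
where $\min\emptyset=1$ and $\max\emptyset=0$. Two formulas are \emph{equivalent} if they have the same truth value in every pointed model, finite or infinite.
\end{definition}

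\section{Finite Characterisations for Modal Formulas}\label{sec:statement}

\begin{definition}[Finite Characterisations]
Let $E^+$ and $E^-$ be finite sets of finite pointed models. A formula \emph{fits} $(E^+,E^-)$ if it is true in all members of $E^+$ and false in all members of $E^-$. The pair $(E^+,E^-)$ is a \emph{finite characterisation} of $\varphi$ with respect to a language $\mathcal{L}$ if $\varphi$ fits it and every $\psi\in\mathcal{L}$ that fits it is equivalent to $\varphi$.
\end{definition}

The examples must be finite, whereas equivalence refers to all models. The following statement therefore covers both settings of~\cite{CateKoudijs}, that of finite frames and that of all frames.

\begin{restatable}[Ten Cate and Koudijs]{theorem}{mainthm}\label{thm:main}
Let $\Prop$ be finite. Each $\varphi\in\mono[\Prop]$ has a finite characterisation with respect to $\mono[\Prop]$, and one can be computed from $\varphi$ and $\Prop$.
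\end{restatable}

\section{Finite Characterisations for \texorpdfstring{$\mono$}{L(Box,Diamond,And,Or)} via Approximations}\label{sec:proof}

We first define the finite model from which the examples are drawn.

\begin{definition}[The Model $U_n$]\label{def:U}
Let $\emptyloop$ and $\fullloop$ be two distinct symbols, and put
\[W_0=\{\emptyloop,\fullloop\},\qquad W_{k+1}=\mathcal{P}(\Prop)\times\mathcal{P}(W_k).\]
The finite model $U_n$ has domain $W_0\cup\dots\cup W_n$. The states $\emptyloop$ and $\fullloop$ have colours $\emptyset$ and $\Prop$, respectively, and each is its own only successor. A state $(P,S)$ has colour $P$, and its successors are the elements of $S$.
\end{definition}

\begin{definition}[Approximations]\label{def:approx}
For each state $s$ of a model $M=(\dom(M),R,v)$, define $s^-_k,s^+_k\in W_k$ by recursion on $k$:
\begin{align*}
s^-_0&=\emptyloop, & s^-_{k+1}&=\bigl(v(s),\{t^-_k\mid t\in R[s]\}\bigr),\\
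s^+_0&=\fullloop, & s^+_{k+1}&=\bigl(v(s),\{t^+_k\mid t\in R[s]\}\bigr).
\end{align*}
\end{definition}

Informally, we unravel $M$ from $s$ and replace each state at distance $k$ by a loop. Note that $M$ may be infinite, and even infinitely branching.

\begin{lemma}\label{lem:sandwich}
Let $k\leq n$. For every pointed model $(M,s)$ and every formula $\psi$,
\[\psi^{U_n}(s^-_k)\;\leq\;\psi^M(s)\;\leq\;\psi^{U_n}(s^+_k).\]
If $d(\psi)<k$, then the three values are equal.
\end{lemma}

\begin{proof}
By induction on $k$. At a state that is its own only successor, $\Diamond\chi$ and $\Box\chi$ have the same value as $\chi$. Hence every formula has value $0$ at $\emptyloop$ and value $1$ at $\fullloop$. This gives the inequalities for $k=0$, and the second claim is then vacuous.

Consider $k+1\leq n$. The formula $\psi$ is built with $\wedge$ and $\vee$ from formulas of the forms $p$, $\Diamond\chi$ and $\Box\chi$, each of depth at most $d(\psi)$. Since $\min$ and $\max$ are monotone, it suffices to treat these three forms. A variable $p$ has the same value at $s^-_{k+1}$, $s$ and $s^+_{k+1}$, because these states have the same colour. The values of $\Diamond\chi$ at these states are, respectively,
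\[\max_{t\in R[s]}\chi^{U_n}(t^-_k),\qquad \max_{t\in R[s]}\chi^{M}(t),\qquad \max_{t\in R[s]}\chi^{U_n}(t^+_k).\]
The induction hypothesis gives the required inequalities term by term. It gives equalities if $d(\chi)<k$, that is, if $d(\Diamond\chi)<k+1$. For $\Box\chi$, replace $\max$ by $\min$.
\end{proof}

The theorem now follows.

\mainthm*

\begin{proof}
Let $n=d(\varphi)+1$, and label each state in $W_n$ by the truth value of $\varphi$:
\[E^+_\varphi=\{(U_n,w)\mid w\in W_n,\ \varphi^{U_n}(w)=1\},\qquad
E^-_\varphi=\{(U_n,w)\mid w\in W_n,\ \varphi^{U_n}(w)=0\}.\]
These finite sets are computed by constructing $U_n$ and evaluating $\varphi$ in it, and $\varphi$ fits them. Suppose that a formula $\psi$, of any depth, fits them too. Then $\psi$ and $\varphi$ agree on $W_n$. By Lemma~\ref{lem:sandwich}, for every pointed model $(M,s)$,
\[\varphi^M(s)=\varphi^{U_n}(s^-_n)=\psi^{U_n}(s^-_n)\;\leq\;\psi^M(s)\;\leq\;\psi^{U_n}(s^+_n)=\varphi^{U_n}(s^+_n)=\varphi^M(s).\]
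Hence $\psi$ is equivalent to $\varphi$.
\end{proof}

\begin{remark}
The absence of truth constants is used only in the base case of Lemma~\ref{lem:sandwich}. At a state without successors, $\Diamond\top$ is false and $\Box\bot$ is true, yet $\Diamond\top$ is true at $\emptyloop$ and $\Box\bot$ is false at $\fullloop$. This cannot be repaired: the theorem fails once $\top$ or $\bot$ is added as a connective~\cite[Section~3.2]{CateKoudijs}.
\end{remark}

\section{Further Results}\label{sec:further}

Nothing in this section is needed for Theorem~\ref{thm:main}. We check that the short proof also yields the accompanying positive results of~\cite{CateKoudijs}.

\subsection{Size Bounds}

Let $\tower(1,x)=x$ and $\tower(k+1,x)=2^{\tower(k,x)}$.

\begin{proposition}
Let $m=|\Prop|$. The characterisation $(E^+_\varphi,E^-_\varphi)$ consists of at most $\tower(d(\varphi)+2,m+3)$ examples.
\end{proposition}

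\begin{proof}
There are $|W_{d(\varphi)+1}|$ examples, so it suffices to show that $|W_k|+m+1\leq\tower(k+1,m+3)$ for all $k$. For $k=0$, both sides equal $m+3$. The induction step follows from
\[|W_{k+1}|+m+1=2^{|W_k|+m}+m+1\leq 2^{|W_k|+m+1}.\qedhere\]
\end{proof}

For one variable and depth $d$, the bound is $\tower(d+2,4)=\tower(d+3,2)$. By~\cite[Section~5.1]{CateKoudijs}, every finite characterisation of $\Box^dp$ with respect to $\mono[\{p\}]$ needs at least $\tower(d,2)$ examples. Thus, although our examples can be redundant for a particular formula, the height of the tower is optimal in the worst case up to an additive constant.

\subsection{Uniform and Poly-modal Formulas}

The next statement combines three extensions considered in~\cite{CateKoudijs}. Models now have $r$ accessibility relations $R_1,\dots,R_r$, which interpret the operators $\Diamond_i$ and $\Box_i$.

\begin{theorem}
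Let $P,Q\subseteq\Prop$ be disjoint. Let $\mathcal{L}$ consist of the two formulas $\top$ and $\bot$, together with all formulas built from the literals $p$ (for $p\in P$) and $\neg q$ (for $q\in Q$) using $\wedge$, $\vee$, $\Diamond_i$ and $\Box_i$ (for $1\leq i\leq r$). Then each $\varphi\in\mathcal{L}$ has a finite characterisation with respect to $\mathcal{L}$, and one can be computed.
\end{theorem}

\begin{proof}
In Definition~\ref{def:U}, give $\emptyloop$ the colour $Q$ and $\fullloop$ the colour $P$, and make each its own only successor under every relation. Let $W_{k+1}=\mathcal{P}(\Prop)\times\mathcal{P}(W_k)^r$, where the $i$-th subset of $W_k$ lists the $R_i$-successors. In Definition~\ref{def:approx}, let $s^\pm_{k+1}$ consist of $v(s)$ and the $r$ sets $\{t^\pm_k\mid t\in R_i[s]\}$.

Every permitted literal is false at $\emptyloop$ and true at $\fullloop$. The proof of Lemma~\ref{lem:sandwich} therefore applies to all formulas of $\mathcal{L}$ other than $\top$ and $\bot$, with literals in place of variables and $R_i$ in place of $R$. For $\top$ and $\bot$, the lemma is trivial because their values are constant. The proof of Theorem~\ref{thm:main} is unchanged.
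\end{proof}

\subsection{Weak-Simulation Dualities}

We return to $\mono$. Following~\cite{CateKoudijs}, a \emph{weak simulation} from $(M,s)$ to $(M',s')$ is a relation $Z$ that contains $(s,s')$ and satisfies the following for all $(t,t')\in Z$:
\begin{itemize}
\item the colour of $t$ is included in the colour of $t'$;
\item each successor $u$ of $t$ that is not bisimilar to $\emptyloop$ has $(u,u')\in Z$ for some successor $u'$ of $t'$;
\item each successor $u'$ of $t'$ that is not bisimilar to $\fullloop$ has $(u,u')\in Z$ for some successor $u$ of $t$.
\end{itemize}
Our examples form a \emph{duality} for this notion, as those of~\cite{CateKoudijs} do.

\begin{proposition}
For every formula $\varphi$ and pointed model $(M,s)$, exactly one of the following exists: (i) a weak simulation from a member of $E^+_\varphi$ to $(M,s)$, or (ii) a weak simulation from $(M,s)$ to a member of $E^-_\varphi$.
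\end{proposition}

\begin{proof}
Let $n=d(\varphi)+1$. The relation $\{(t^-_k,t)\mid t\in\dom(M),\ k\leq n\}$ is a weak simulation from $(U_n,s^-_n)$ to $(M,s)$. Indeed, for $k>0$, colours and successors match by definition. For $k=0$, the colour of $\emptyloop$ is empty, its only successor is exempt, and each successor $u$ of $t$ is matched by $u^-_0=\emptyloop$. Symmetrically, the pairs $(t,t^+_k)$ form a weak simulation from $(M,s)$ to $(U_n,s^+_n)$. By Lemma~\ref{lem:sandwich}, we obtain (i) if $\varphi^M(s)=1$ and (ii) if $\varphi^M(s)=0$.

As shown in~\cite{CateKoudijs}, weak simulations preserve the truth of formulas. This is a formula induction, in which the exempt successors play no role: a state bisimilar to $\emptyloop$ cannot witness a diamond, and a state bisimilar to $\fullloop$ cannot refute a box. So (i) implies $\varphi^M(s)=1$ and (ii) implies $\varphi^M(s)=0$, and they exclude each other.
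\end{proof}

\section{Conclusion}

A formula of $\mono$ of depth less than $n$ is determined, among the formulas of $\mono$ of all depths, by its truth values in the finite model $U_n$. The proof uses only that the connectives are monotone, that each modality looks one step ahead, and that there are a state falsifying every formula and a state satisfying every formula. It does not directly apply to transitive frames, since $U_n$ is not transitive in general. It would be interesting to know which frame classes allow approximations of this kind inside the class.

\end{document}
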